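\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Potential density and rank jumps for genus one fibrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

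\begin{abstract}
Let $K$ be the function field of a curve over an infinite algebraic extension of $\F_p$. We prove that rational points are potentially dense on every non-isotrivial genus one fibration over $\PP^1_K$ with at most two multiple fibres and with index prime to $p$, whatever its Kodaira dimension. We also treat bases of any dimension, and show that over finite extensions of $K$ the Mordell--Weil rank jumps by an arbitrarily large amount on a dense set of fibres.
\end{abstract}

\maketitle

\section{Introduction}
Rational points on a variety $X/K$ are said to be \textit{potentially dense} if $X(K')$ is Zariski dense for some finite extension $K'/K$. Over number fields, Campana \cite{Ca} conjectures that this happens exactly for special varieties. A surface with a genus one fibration $X\to\PP^1$ having at most two multiple fibres is special, and so it should have potentially dense points.

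For elliptic K3 surfaces this is a theorem of Bogomolov and Tschinkel \cite{BT} (see also \cite{HT} for K3 surfaces over function fields, and \cite{Go} for Lagrangian fibrations). Their proof uses rational multisections, as do the results on rank jumps in \cite{Sa} and \cite{LS}. In Kodaira dimension one such curves are usually missing: by \cite{U2}, a very general complex Jacobian elliptic surface over $\PP^1$ with $p_g\geq2$ has no rational multisection besides the zero section. The known general approach is to vary the root number of the fibres (see \cite{Ma} and \cite{Des}, and \cite{CCH} for root numbers in positive characteristic). It is conditional on the parity conjecture, and it needs a section.

In this paper we prove the analogue of Campana's prediction for a class of function fields of characteristic $p$, unconditionally and without assuming a section. From now on $F$ is an \textit{infinite} algebraic extension of $\F_p$, for instance $\overline{\F}_p$, and $K$ is the function field of a curve over $F$. The prime $p$ is arbitrary.

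\begin{thm}\label{surfaces}
Let $X/K$ be a smooth projective surface with a morphism $X\to\PP^1$ whose generic fibre is a smooth curve of genus one with non-constant $j$-invariant. Assume that $X_{\overline K}$ has at most two multiple fibres and a multisection of degree prime to $p$. Then rational points are potentially dense on $X$.
\end{thm}

We know of no earlier unconditional result over a function field that covers all these surfaces, even those with a section. Theorem \ref{surfaces} is a special case of the following statement, where $\cK=\overline K(t_1,\dots,t_r)$.

\begin{thm}\label{main}
Let $\pi\colon X\to\A^r$ be a dominant morphism of $K$-varieties whose generic fibre is a smooth projective curve of genus one, with Jacobian $E$. Assume that:
\begin{enumerate}
\item $j(E)\notin\overline K$;
\item the class of $X_\cK$ in $\HH^1(\cK,E)$ has order $n$ prime to $p$;
\item for every prime divisor of the torus $\mathbf G^r_{m,\overline K}\subset\A^r_{\overline K}$, the curve $X_\cK$ has a point over the fraction field of the strict henselization at that divisor.
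\end{enumerate}
Then, for every $N\geq1$, there is a finite extension $K'/K$ such that the points $t\in\A^r(K')$ with
$$X_t(K')\neq\emptyset\qquad\text{and}\qquad \rank E_t(K')\geq\rank E(\cK)+N$$
are Zariski dense. In particular, $X(K')$ is Zariski dense.
\end{thm}

Conditions (2) and (3) are automatic when there is a section, which gives:

\begin{cor}\label{section}
Let $X\to B$ be an elliptic fibration over $K$ with a section and with non-constant $j$-invariant. If $B$ is geometrically unirational, then rational points are potentially dense on $X$.
\end{cor}

We do not settle the case of a finite constant field, and our method does not reach it (see Remark \ref{finite}). For global fields we obtain the following instead.

\begin{cor}\label{global}
Let $X$ satisfy the hypotheses of Theorem \ref{surfaces} or \ref{main} over a global function field $K_0$, and let $\lambda$ be a prime. Then $X$ has Zariski dense points over the constant $\Z_\lambda$-extension of some finite extension of $K_0$.
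\end{cor}

To explain the proof, write $K=F(C)$. We let $t$ move in a large linear system on $C$, and we fix one dihedral cover of $C$ together with an intermediate cover $C'\to C$. The cohomology of $E_t$ over $C'$ is rationally the sum of its cohomology over $C$ and of an orthogonal complement $P$. Integrally, the two pieces are glued. This allows us to represent the class of $X_t$ by the vectors in an open subset of $P$ (Proposition \ref{gluing}).

We then arrange that $P$ is a sum of orthogonal spaces of odd dimension, with large monodromy. A general rotation of such a space has a unique axis, and by Chebotarev's theorem we can choose $t$ so that the axes of Frobenius are close to prescribed lines. By the Gross--Zagier formula these axes are spanned by rational points, which both trivialize $X_t$ and raise the rank.

Several of these ideas have earlier sources. Schoen \cite{Sc} used monodromy and Chebotarev's theorem to produce Tate classes close to prescribed classes. Ulmer \cite{U1} used monodromy to obtain the non-vanishing required by the Gross--Zagier formula. The splitting of genus one curves by Heegner points goes back to Kolyvagin \cite{Ko}, and is the basis of the work of \c{C}iperiani and Wiles \cite{CW} on solvable points. We compute monodromy with Katz's method of moments \cite{Ka}.

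\subsection{Notation and conventions}
We put $k=\overline{\F}_p$. The letter $\ell$ denotes a prime different from $p$, and we fix isomorphisms $\overline{\Q}_\ell\cong\C$. The curve $C$ is smooth, projective and geometrically connected, of genus $g$. An elliptic curve over $k(C)$ is \textit{non-isotrivial} if its $j$-invariant is not in $k$.

\section{Preliminaries on elliptic curves over function fields}
This section fixes the notation and collects the known results that we need.

\subsection{Cohomology and Selmer classes}
Let $A/k(C)$ be a non-isotrivial elliptic curve. The group $A(k(C))$ is finitely generated, and the order of its torsion is bounded in terms of $g$ and $p$ by \cite{Le}. Put $T=T_\ell A$ and $V=T\otimes\Q_\ell$. By a theorem of Igusa, the Galois group of $k(C)$ has open image in $\mathrm{SL}(T)$.

Let $\iota\colon U\hookrightarrow C$ be a dense affine open subset where $A$ has good reduction, and put
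$$H=\HH^1(C,\iota_*V)=\mathrm{im}\big(\HH^1_c(U,V)\to\HH^1(U,V)\big).$$
This is also the space of classes in $\HH^1(U,V)$ that vanish in all the completions of $k(C)$. It carries a non-degenerate symmetric pairing, and Kummer theory embeds $A(k(C))\otimes\Q_\ell$ into it.

Let $\Lambda\subset H$ be the image of $\HH^1(C,\iota_*T)$, which is also the image of $\HH^1_c(U,T)$. By Poincar\'e duality, the dual lattice $\Lambda^\vee$ consists of the elements of $H$ that come from $\HH^1(U,T)$. In other words, $\Lambda^\vee$ is the kernel of the natural map
$$\theta\colon H\to\HH^1(U,A[\ell^\infty]).$$
We call $s\in\HH^1(U,A[\ell^\infty])$ a \textit{Selmer class} if the associated $A$-torsor has a point over every completion of $k(C)$. The torsor associated to an element of $\theta(A(k(C))\otimes\Q_\ell)$ is trivial.

\begin{lemma}\label{selmer}
Every Selmer class lies in $\theta(H)$.
\end{lemma}
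\begin{proof}
Let $Y\to C$ be the minimal regular model of $A$. The Tate--Shafarevich group of $A$ is $\Br(Y)$. Its $\ell$-primary part is divisible, because the N\'eron--Severi group of $Y$ is torsion-free (see \cite[\S4, \S8]{Gr} and \cite[\S6]{SS}). The group of Selmer classes is an extension of this part by $A(k(C))\otimes\Q_\ell/\Z_\ell$, so it is divisible too.

Over a completion, the group of points of $A$ has an $\ell$-divisible subgroup of finite index. Hence Selmer classes are locally trivial as classes with coefficients in $A[\ell^\infty]$. A compatible system of Selmer classes $s_i$, with $s_0=s$ and $\ell s_{i+1}=s_i$, therefore defines a locally trivial element of $\HH^1(U,V)$ that maps to $s$.
\end{proof}

More generally, let $\rho$ be an orthogonal representation of the Galois group of $k(C)$ with finite image, and put $H_\rho=\HH^1(C,\iota_*(V\otimes\rho))$ for $U$ small enough. This is again an orthogonal space. Since $V\otimes\rho$ has no invariants or coinvariants, the Grothendieck--Ogg--Shafarevich formula reads
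\begin{equation}\label{GOS}
\dim H_\rho=(4g-4)\dim\rho+\sum_{z\in C}a_z(V\otimes\rho),
\end{equation}
where $a_z$ is the Artin conductor.

\subsection{Heegner points}
Suppose that $A$ and $\rho$ are defined over $\F_Q(C)$. Then $H_\rho$ is pure of weight zero by \cite{D2}. The order of $L(A\otimes\rho,s)$ at $s=1$ is the algebraic multiplicity of the eigenvalue $1$ of Frobenius on $H_\rho$. We use the following consequence of Qiu's Gross--Zagier--Zhang formula, which holds in every characteristic.

\begin{thm}[\cite{Qi}]\label{GZ}
Let $A$ be a non-isotrivial elliptic curve over a global function field $K_0$. Let $L/K_0$ be a Galois extension with dihedral group, and let $\rho$ be an irreducible representation of this group. If $L(A\otimes\rho,s)$ has a simple zero at $s=1$, then $\rho$ occurs in $A(L)\otimes\C$.
\end{thm}

For $\dim\rho=1$, this is the Birch and Swinnerton-Dyer conjecture in analytic rank one for a quadratic twist of $A$. For $\dim\rho=2$, the representation is induced from a Hecke character $\chi$ of a quadratic extension, and $\chi$ is trivial on the id\`eles of $K_0$. The formula then expresses $L'(A\otimes\rho,1)$ through the height of the $\chi$-component of a Heegner point.

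\subsection{Moments}
The next result was conjectured by Larsen and proved by Guralnick and Tiep. Note that $105$ is both the dimension of the $\mathrm O(H)$-invariants of $H^{\otimes8}$ and the eighth moment of a standard Gaussian variable.

\begin{thm}[{\cite[Theorem 1.4]{GT}}]\label{larsen}
Let $H$ be a complex orthogonal space of dimension at least $5$, and let $\Gamma\subset\mathrm O(H)$ be a Zariski closed subgroup with reductive identity component. If $\dim(H^{\otimes8})^\Gamma=105$, then $\Gamma$ contains $\SO(H)$.
\end{thm}

\section{Selmer classes and gluing of lattices}
Let $f\colon C'\to C$ be a separable cover of degree $d$ over $k$, and let $L$ be the Galois closure of $k(C')/k(C)$. Shrink $U$ so that $U'=f^{-1}(U)\to U$ is \'etale. We write $H'$, $\Lambda'$ and $\theta'$ for the objects attached to $A/k(C')$. Since $f^*$ multiplies the pairing by $d$, there is an orthogonal decomposition
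$$H'=f^*H\oplus P,$$
where $P$ is the kernel of the trace.

\begin{prop}\label{gluing}
Assume that $A$ is semistable at the branch points of $f$. Let $e$ be an integer that kills $A(L)[\ell^\infty]$, and let $s$ be a Selmer class killed by $n$. If $ne$ divides $d$, then
$$\Omega=\{v\in P:\ \theta'(v)=f^*s\}$$
is a non-empty open subset of $P$.
\end{prop}
\begin{proof}
We first show that, for $y\in H$,
\begin{equation}\label{primitive}
f^*y\in\Lambda'\quad\Longrightarrow\quad ey\in\Lambda.
\end{equation}
Put $\cT=\iota_*T$. By semistability, the corresponding sheaf on $C'$ is $f^*\cT$. Consider the exact sequence
$$0\to\cT\to f_*f^*\cT\to\mathcal Q\to0,\qquad\mathcal Q=\cT\otimes(f_*\Z_\ell/\Z_\ell).$$
Every stalk of $\cT$, and every stalk of $f_*\Z_\ell/\Z_\ell$, is a saturated sublattice of the generic stalk. The same is then true of $\mathcal Q$. Hence $\HH^0(C,\mathcal Q\otimes\Q_\ell/\Z_\ell)$ embeds into $A(L)[\ell^\infty]^{d-1}$ and is killed by $e$. It follows that $e$ kills the kernel of
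$$\HH^1(C,\cT\otimes\Q_\ell/\Z_\ell)\to\HH^1(C',f^*\cT\otimes\Q_\ell/\Z_\ell).$$
These two groups contain $H/\Lambda$ and $H'/\Lambda'$ respectively, which proves \eqref{primitive}.

By Lemma \ref{selmer} we can write $s=\theta(h)$, and then $nh\in\Lambda^\vee$. If $f^*y\in\Lambda'$, then \eqref{primitive} gives
$$(f^*h,f^*y)=\frac d{ne}\,(nh,ey)\in\Z_\ell.$$
So $f^*h$ defines an integral linear form on the saturated sublattice $\Lambda'\cap f^*H$ of $\Lambda'$. Extend this form to $\Lambda'$, and let $w\in\Lambda'^\vee$ represent the extension. The vector $v=f^*h-w$ is orthogonal to $f^*H$, and $\theta'(v)=f^*s$. Thus $\Omega=v+(P\cap\Lambda'^\vee)$.
\end{proof}

\section{A family of fibres with large monodromy}
In this section and the next, $X$, $E$, $n$ and $N$ are as in Theorem \ref{main}.

\subsection{Reductions}
We may replace $X$ by its pullback under $(t_i)\mapsto(t_i^m)$, with $m$ prime to $p$. For a suitable $m$, condition (3) then holds at every prime divisor of $\PP^r_{\overline K}$. Indeed, the class of $X$ comes from $\HH^1(\cK,E[n])$. Over a strictly henselian field such a class dies in a tame extension, because wild inertia is a pro-$p$ group. The $m$-th power map of $\PP^r$ is \'etale on the torus and has ramification index $m$ along each coordinate hyperplane, so any sufficiently divisible $m$ works.

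We may also assume that $X$ is projective over $\PP^r$. By (3) and the valuative criterion, there is an \'etale morphism $W\to\PP^r_{\overline K}$ that lifts to $X$ and whose image has complement of codimension at least two.

By (1), we can choose $t^*\in\A^r(\overline K)$ such that $\pi$ is a smooth family of genus one curves near $t^*$ and $j(E_{t^*})\notin k$. After a finite extension of $K$ we have $K=F(C)$, and we may assume that:
\begin{itemize}
\item the curve $C$ is defined over a finite field $\F_q\subset F$;
\item $X$, $W\to X$, $t^*$, a point of $X_{t^*}$, and generators of the finitely generated group $E(\cK)$ are defined over $\F_q(C)$;
\item the class of $X$ is killed by $n$ over $\F_q(C)(t_1,\dots,t_r)$;
\item $E_{t^*}$ has multiplicative reduction at a point $z_1\in C$.
\end{itemize}
In what follows we enlarge $q$ finitely many times, replacing $F$ by $F\F_q$, so that all our choices are defined over $\F_q$.

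Let $e$ be an integer prime to $p$ that kills the prime-to-$p$ torsion of every non-isotrivial elliptic curve over $k(C)$. Fix a multiple $d$ of $ne$ that is prime to $p$ and satisfies $d\geq2N+2$.

Choose a dense open subset $C^\circ\subset C\smallsetminus\{z_1\}$ on which $t^*$ is regular, and a dense open subset $\cU\subset C^\circ\times\A^r$, small enough that the following hold.
\begin{enumerate}
\item[(a)] The curve $E$ extends to an elliptic scheme over $\cU$, and the chosen generators extend to sections. Moreover, $X$ extends to a torsor whose class comes from some $\sigma\in\HH^1(\cU,E[n])$.
\item[(b)] Every fibre of $\mathrm{pr}\colon\cU\to C^\circ$ is non-empty, and $j$ is non-constant on it. The sheaves $R^i\mathrm{pr}_!V_\ell E$ are lisse for $\ell\mid d$.
\item[(c)] The scheme $W$ extends to an \'etale scheme over $C^\circ\times\PP^r$. The complement $\Sigma$ of its image has codimension at least two in every fibre $\{z\}\times\PP^r$.
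\end{enumerate}
Put $Z=C\smallsetminus C^\circ$. By the implicit function theorem, there is an integer $M$ with the following property. If $t\in k(C)^r$ agrees with $t^*$ to order $M$ at every $z\in Z$, then $X_t$ is a smooth genus one curve with points over the completions at all $z\in Z$. Increasing $M$, we may also assume that $E_t$ has multiplicative reduction at $z_1$. In particular $E_t$ is non-isotrivial.

\subsection{The dihedral cover}
By weak approximation, choose $\varphi\in k(C)$ such that:
\begin{itemize}
\item $\varphi-2$ has simple zeros at $z_1$ and at some point $z_2\in C^\circ$;
\item $\varphi$ has at least five simple poles in $C^\circ$;
\item $\varphi(z)\notin\{2,-2,\infty\}$ for $z\in Z\smallsetminus\{z_1\}$.
\end{itemize}
The map $u\mapsto u^d+u^{-d}$ is a Galois cover of $\PP^1$, unramified outside $\{2,-2,\infty\}$. Its group $G$ is dihedral of order $2d$. The inertia groups over $2$ are generated by reflections, and the inertia group over $\infty$ is the group of rotations. All of this also holds for $p=2$, in which case $d$ is odd.

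Pull this cover back along $\varphi$. The inertia groups at $z_2$ and at a simple pole generate $G$, so we obtain a field extension $L/k(C)$ with group $G$. All its branch points other than $z_1$ lie in $C^\circ$.

\subsection{The linear system}
Choose an effective divisor $D$ supported on $C^\circ$, away from the branch points, with $\deg(D-MZ)\geq2g+15$. Consider the affine space
$$\cA=t^*+\HH^0(C,\mathcal O(D-MZ))^r\subset k(C)^r.$$
Let $C_1$ be the complement in $C^\circ$ of $D$ and of the branch points. By Riemann--Roch, the values of $t\in\cA$ at any $16$ distinct points of $C_1$ can be prescribed arbitrarily. For $t\in\cA$, put $U_t=\{z\in C_1:(z,t(z))\in\cU\}$.

\begin{lemma}\label{open}
There is a dense open subset $\cA^\circ\subset\cA$ with the following properties.
\begin{enumerate}
\item For $t\in\cA^\circ(k)$, the curve $X_t$ has points over all the completions of $k(C)$.
\item For $t\in\cA^\circ(k)$, the set $U_t$ is non-empty, and $E_t$ has good reduction at all the branch points of $L$ other than $z_1$.
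\item Let $\ell\mid d$. Consider the cohomology groups, with or without compact supports, of $U_t$ and of its preimages in the subcovers of $L$, with coefficients in $E_t[\ell^i]$ or $T_\ell E_t$. They are the stalks of lisse sheaves on $\cA^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The places in $Z$ are handled by the choice of $M$. If $z\in C^\circ$ and $(z,t(z))\notin\Sigma$, then $t$ lifts to $W$ over the completion at $z$, by Hensel's lemma, and so $X_t$ has a local point. Now $\dim\Sigma\leq r-1$, while passing through a given point of $(C^\circ\smallsetminus D)\times\A^r$ imposes $r$ conditions on $t$. Hence the graph of a general $t$ avoids $\Sigma$ over $C^\circ\smallsetminus D$. At a point $z$ of $D$, the value $t(z)$ is a general point of the hyperplane at infinity, and so it avoids $\Sigma$ as well. This proves (1).

Part (2) holds because a general $t$ takes a general value at any given point of $C^\circ\smallsetminus D$. For $E_t[\ell]$, part (3) follows from constructibility and generic base change \cite[Th.\ finitude]{D1}. The other coefficients follow by d\'evissage, on the same open subset.
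\end{proof}

For a representation $\rho$ of $G$, the spaces $H_\rho$ attached to the curves $E_t$ therefore form a lisse sheaf on $\cA^\circ$. It is orthogonal and pure of weight zero.

\begin{lemma}\label{parity}
There is a reflection $\tau\in G$ with the following property. Let $\mathcal R$ be the set of non-trivial irreducible constituents of $\C[G/\langle\tau\rangle]$. Then, for every $\rho\in\mathcal R$, the dimension of $H_\rho$ is odd and at least $5$.
\end{lemma}
\begin{proof}
Let $\rho$ be induced from a character of the group of rotations. We show that $\dim H_\rho$ is odd, using \eqref{GOS}. At a point where $L$ is unramified, the conductor of $V\otimes\rho$ is $2a_z(V)$. At a branch point other than $z_1$ it is $2a_z(\rho)$. At $z_1$, the restriction of $\rho$ to inertia is $1\oplus\varepsilon$ with $\varepsilon$ non-trivial, and the conductor is $1+2a_{z_1}(\varepsilon)$. So the total is odd.

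If $d$ is odd, then $\mathcal R$ consists of the irreducible representations of dimension two, and any $\tau$ works. If $d$ is even, there are two characters of $G$ that are non-trivial on the rotations. Their sum is induced, so exactly one of them, say $\chi$, has $\dim H_\chi$ odd. Take $\tau\in\ker\chi$. Then $\mathcal R$ consists of $\chi$ and of the irreducible representations of dimension two.

In both cases, no $\rho\in\mathcal R$ has a non-zero vector fixed by the rotations. Each simple pole of $\varphi$ thus contributes $2\dim\rho$ to \eqref{GOS}, and $\dim H_\rho\geq6$.
\end{proof}

Let $f\colon C'\to C$ be the cover of degree $d$ with function field $L^\tau$. For $t\in\cA^\circ$, let $P_{\ell,t}$ be the space attached in Section 3 to $f$ and $E_t$. Since $\C[G/\langle\tau\rangle]$ is multiplicity free, we have
$$P_{\ell,t}\otimes\overline{\Q}_\ell=\bigoplus_{\rho\in\mathcal R}H_\rho,\qquad|\mathcal R|=\lfloor d/2\rfloor\geq N.$$

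\subsection{Monodromy}
\begin{prop}\label{monodromy}
Let $\ell\mid d$, and let $\mathbf G$ be the Zariski closure of the image of $\pi_1(\cA^\circ_k)$ acting on $\bigoplus_{\rho\in\mathcal R}H_\rho$. Then the identity component of $\mathbf G$ is $\prod_{\rho\in\mathcal R}\SO(H_\rho)$.
\end{prop}
\begin{proof}
Let $Q$ be a power of $q$. All the implied constants below are independent of $Q$. For $z\in C_1(\F_Q)$, let $c_\rho(z)$ be the trace of Frobenius at $z$ on $\rho$. For $x\in\F_Q^r$, put
$$\xi(z,x)=Q^{-1/2}\big(Q+1-|E_{(z,x)}(\F_Q)|\big)$$
if $(z,x)\in\cU$, and $\xi(z,x)=0$ otherwise. Thus $|\xi|\leq2$. For $t\in\cA(\F_Q)$, put
$$S_\rho(t)=-Q^{-1/2}\sum_{z\in C_1(\F_Q)}\xi(z,t(z))\,c_\rho(z).$$
If $t\in\cA^\circ(\F_Q)$, then $C\smallsetminus U_t$ has a bounded number of points. By the trace formula, the trace of Frobenius on $H_\rho$ at $t$ is $S_\rho(t)+O(Q^{-1/2})$.

\textit{Step 1: means and covariances.} By (b) and Igusa's theorem, $V_\ell E$ is geometrically irreducible on every fibre of $\mathrm{pr}$. Deligne's bounds \cite{D2} give, uniformly in $z$,
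\begin{equation}\label{fibrewise}
Q^{-r}\sum_x\xi(z,x)=O(Q^{-1/2}),\qquad Q^{-r}\sum_x\xi(z,x)^2=1+O(Q^{-1/2}).
\end{equation}
Irreducibility also gives $R^{2r}\mathrm{pr}_!V_\ell E=0$. The inertia group at a simple pole of $\varphi$ acts trivially on $R^{2r-1}\mathrm{pr}_!V_\ell E$ and has no coinvariants on $\rho$. Hence
$$\HH^2_c(C_1,R^{2r-1}\mathrm{pr}_!V_\ell E\otimes\rho)=0.$$
So the compactly supported cohomology of $V_\ell E\otimes\rho$ on $\cU|_{C_1}$ vanishes in degrees greater than $2r$, and
\begin{equation}\label{mean}
\sum_{z,x}\xi(z,x)c_\rho(z)=O(Q^r).
\end{equation}

Now let $t$ be uniformly distributed in $\cA(\F_Q)$. Any $16$ of the variables $t(z)$ are independent and uniform. By \eqref{mean}, the mean of $S_\rho$ is $O(Q^{-1/2})$. By \eqref{fibrewise}, the covariance of $S_\rho$ and $S_{\rho'}$ is
$$Q^{-1}\sum_zc_\rho(z)c_{\rho'}(z)+O(Q^{-1/2}).$$
By Chebotarev's theorem for $L$, this tends to $1$ if $\rho=\rho'$ and to $0$ otherwise.

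\textit{Step 2: moments.} Expand a product of at most $16$ centred sums $S_\rho$, and group the terms according to which of the points $z$ coincide. A term in which some point occurs only once has expectation zero. Among the other terms, those in which some point occurs at least three times contribute $O(Q^{-1/2})$ in total. Only the pairings remain. Therefore the joint moments of order at most $16$ of the $S_\rho$ tend to those of independent standard Gaussian variables.

The complement of $\cA^\circ(\F_Q)$ has density $O(Q^{-1})$. By the Cauchy--Schwarz inequality, removing it does not change the limits of the moments of order at most $8$.

For a lisse sheaf that is pure of weight zero, the average trace over $\cA^\circ(\F_Q)$ equals the trace of Frobenius on the geometric coinvariants, up to $O(Q^{-1/2})$. The eigenvalues on the coinvariants have absolute value one, so they are simultaneously as close to $1$ as we wish for infinitely many $Q$. Hence, if the averages converge, their limit is the dimension of the coinvariants. The group $\mathbf G$ is reductive by \cite{D2}, and we obtain
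\begin{equation}\label{invariants}
\dim(H_\rho^{\otimes4})^{\mathbf G}=3,\qquad\dim(H_\rho^{\otimes8})^{\mathbf G}=105,\qquad\dim(H_\rho^{\otimes2}\otimes H_{\rho'}^{\otimes2})^{\mathbf G}=1
\end{equation}
for $\rho\neq\rho'$.

\textit{Step 3: the group.} By Theorem \ref{larsen}, the image of $\mathbf G$ in $\mathrm O(H_\rho)$ contains $\SO(H_\rho)$. Since $\dim H_\rho$ is odd, $\mathrm O(H_\rho)=\SO(H_\rho)\times\{\pm1\}$, and $\SO(H_\rho)$ is simple with no outer automorphisms.

Consider the resulting map $\mathbf G\to\prod_\rho\SO(H_\rho)$. By Goursat's lemma, its projection to a pair of factors is either surjective or has as image the graph of an isomorphism. In the second case $H_{\rho'}$ would be a twist of $H_\rho$ by a character of order at most two. Then $H_\rho^{\otimes2}\cong H_{\rho'}^{\otimes2}$, contradicting \eqref{invariants}. A subgroup of a product of perfect groups that surjects onto every pair of factors is the whole product. So the map is surjective, and it has finite kernel.
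\end{proof}

\section{Rational points}
Fix a base point $t_0\in\cA^\circ(k)$ and write $P_\ell=P_{\ell,t_0}$. For $t\in\cA^\circ(k)$ and $\ell\mid d$, let $s_{\ell,t}\in\HH^1(U_t,E_t[\ell^\infty])$ be the $\ell$-primary part of the pullback of $\sigma$. It is killed by $n$, and it maps to the $\ell$-primary part of the class of $X_t$. By Lemma \ref{open}(1), it is a Selmer class. Put
$$\Omega_{\ell,t}=\{v\in P_{\ell,t}:\ \theta'(v)=f^*s_{\ell,t}\}.$$
The classes $s_{\ell,t}$ form a global section of a lisse sheaf. So parallel transport along any path in $\cA^\circ_k$ carries $\Omega_\ell:=\Omega_{\ell,t_0}$ to $\Omega_{\ell,t}$.

The group $G$ is generated by inertia groups at places where $E_{t_0}$ has good reduction. Hence $E_{t_0}(L)[\ell^\infty]=E_{t_0}(k(C))[\ell^\infty]$, and this group is killed by $e$. By Proposition \ref{gluing}, the set $\Omega_\ell$ is open and non-empty.

\begin{prop}\label{frobenius}
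After enlarging $q$, there is $c>0$ with the following property. For every sufficiently large power $Q$ of $q$, there are at least $cQ^{\dim\cA}$ points $t\in\cA^\circ(\F_Q)$ such that, for all $\ell\mid d$:
\begin{enumerate}
\item $1$ is a simple eigenvalue of the Frobenius at $t$ on $H_\rho$, for every $\rho\in\mathcal R$;
\item this Frobenius fixes a vector of $\Omega_{\ell,t}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Gamma\subset\Pi$ be the images of the geometric and of the arithmetic fundamental group of $\cA^\circ$ in $\prod_{\ell\mid d}\mathrm{GL}(P_\ell)$. Let $\mathbf G_\ell$ be the identity component of the Zariski closure of $\Gamma$ in $\mathrm{GL}(P_\ell)$. By Proposition \ref{monodromy}, it is a $\Q_\ell$-form of $\prod_\rho\SO(H_\rho)$.

A compact Zariski dense subgroup of a semisimple $\ell$-adic group is open. Moreover, a closed subgroup of a product of pro-$\ell$ groups for distinct primes $\ell$ is the product of its projections. Therefore $\Gamma$ contains a product $\prod_\ell\Gamma_\ell$ of open subgroups $\Gamma_\ell\subset\mathbf G_\ell(\Q_\ell)$.

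As $\Omega_\ell$ is open, it contains a vector $v_\ell$ whose components $v_\rho\in H_\rho$ are all non-isotropic. The stabilizer of $v_\ell$ in $\mathbf G_\ell$ is a form of $\prod_\rho\SO(v_\rho^\perp)$, and $\Gamma_\ell$ meets it in a Zariski dense subgroup. Each $v_\rho^\perp$ has even dimension, so a general element of $\SO(v_\rho^\perp)$ does not have the eigenvalue $1$. We can therefore choose $\gamma_\ell\in\Gamma_\ell$ that fixes $v_\ell$ and has $1$ as a simple eigenvalue on every $H_\rho$. Put $\gamma=(\gamma_\ell)\in\Gamma$.

Let $\gamma'\in\Pi$ be close enough to $\gamma$. It acts on each $H_\rho$ by an isometry of determinant one. Since the dimension is odd, it has the eigenvalue $1$, and by continuity this eigenvalue is simple. The fixed space of $\gamma'$ in $P_\ell$ thus has constant dimension $|\mathcal R|$ and varies continuously with $\gamma'$. In particular, it meets $\Omega_\ell$.

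Choose an open normal subgroup $\Pi_1\subset\Pi$ such that all of this holds for $\gamma'\in\gamma\Pi_1$. Enlarge $q$ so that the arithmetic and geometric fundamental groups have the same image in the finite group $\Pi/\Pi_1$. By Chebotarev's theorem, at least $cQ^{\dim\cA}$ points of $\cA^\circ(\F_Q)$ have Frobenius conjugate to $\gamma$ in this image. For such a point, a suitable path to $t_0$ carries the Frobenius into $\gamma\Pi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\in\cA^\circ(\F_Q)$ be as in Proposition \ref{frobenius}. For every $\rho\in\mathcal R$, the $L$-function of $E_t\otimes\rho$ over $\F_Q(C)$ has a simple zero at $s=1$. By Theorem \ref{GZ}, the kernel $B_t$ of the trace map
$$E_t(\F_Q(C'))\to E_t(\F_Q(C))$$
has rank at least $|\mathcal R|$. Kummer theory embeds $B_t\otimes\Q_\ell$ into the fixed space of Frobenius on $P_{\ell,t}$, which has dimension $|\mathcal R|$. The two spaces are therefore equal, and $B_t\otimes\Q_\ell$ meets $\Omega_{\ell,t}$. It follows that the torsor associated to $f^*s_{\ell,t}$ is trivial. This holds for every $\ell\mid n$, so
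$$X_t(k(C'))\neq\emptyset.$$

Next we bound the constant field of such a point. The class of $X_t$ over $\F_Q(C')$ now lies in $\HH^1(\Gal(k/\F_Q),E_t(k(C')))$, and it is killed by $n$. The rank of $E_t(k(C'))$ is at most $\dim H'$, which does not depend on $t$, and the torsion of this group is bounded. Frobenius acts on it with finite order. By Minkowski's bound, this order divides an integer $m_0$ that is independent of $t$ and $Q$. Over $\F_{Q^{m_0}}$ the class becomes a homomorphism of order dividing $n$, so it dies over $\F_{Q^{m_0n}}$.

Let $F'$ be the compositum of the extensions of $F$ of degree dividing $m_0n$. It is finite over $F$, because $\Gal(k/F)$ is procyclic. Put $K'=F'(C')$. If $\F_Q\subset F$, then $\F_{Q^{m_0n}}\subset F'$, and therefore $X_t(K')\neq\emptyset$.

We turn to the rank. The Kummer classes of the points of $E(\cK)$ give global sections of the lisse sheaf with stalks $\HH^1(U_t,V_\ell E_t)$. The evaluation map $C_1\times\cA\to C_1\times\A^r$ is dominant. So independent points of $E(\cK)$ give independent classes at the geometric generic point of $\cA^\circ$, and hence at every point. Thus $\rank E_t(\F_Q(C))\geq\rank E(\cK)$. Since $B_t$ meets $E_t(\F_Q(C))$ in a torsion group, we get for $\F_Q\subset F$
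$$\rank E_t(K')\geq\rank E(\cK)+|\mathcal R|\geq\rank E(\cK)+N.$$

Finally, $F$ is infinite, so it contains $\F_Q$ for arbitrarily large powers $Q$ of $q$. A proper closed subset of $\cA$ has $O(Q^{\dim\cA-1})$ points over $\F_Q$. Hence the points $t$ that we have found are Zariski dense in $\cA$. The tautological affine map $\cA_{K'}\to\A^r_{K'}$ is surjective, so they are dense in $\A^r_{K'}$ too. Each of the corresponding fibres has infinitely many $K'$-points, and $X(K')$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces} and of the corollaries]
For Theorem \ref{surfaces}, we may assume after a finite extension that the multiple fibres lie over $0$ and $\infty$. By the Kodaira--N\'eron classification, every other fibre has a component of multiplicity one, and hence a local section. The order of the class of $X$ divides the degree of every multisection. So Theorem \ref{main} applies with $r=1$.

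For Corollary \ref{section}, pull $X$ back along a dominant rational map $\A^r\dashrightarrow B$ defined over a finite extension of $K$. The $j$-invariant remains non-constant.

For Corollary \ref{global}, take $F$ to be the $\Z_\lambda$-extension of the constant field of $K_0$. Every finite extension of $K_0F$ is the constant $\Z_\lambda$-extension of a finite extension of $K_0$.
\end{proof}

\begin{rmk}\label{finite}
The infinitude of $F$ is used only in the last paragraph of the proof of Theorem \ref{main}. Over a fixed finite field, the space $\cA$ has finitely many points, and one would have to let $\deg D$ grow. Proposition \ref{frobenius} requires $Q$ to be large in terms of $D$, and so it says nothing in that case.
\end{rmk}

\begin{thebibliography}{CCH05}

\bibitem[BT00]{BT} F.~Bogomolov and Yu.~Tschinkel, \textit{Density of rational points on elliptic K3 surfaces}, Asian J. Math. 4 (2000).

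\bibitem[Cam04]{Ca} F.~Campana, \textit{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004).

\bibitem[CCH05]{CCH} B.~Conrad, K.~Conrad and H.~Helfgott, \textit{Root numbers and ranks in positive characteristic}, Adv. Math. 198 (2005).

\bibitem[\c{C}W08]{CW} M.~\c{C}iperiani and A.~Wiles, \textit{Solvable points on genus one curves}, Duke Math. J. 142 (2008).

\bibitem[Del77]{D1} P.~Deligne, \textit{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Del80]{D2} P.~Deligne, \textit{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[Des19]{Des} J.~Desjardins, \textit{On the variation of the root number in families of elliptic curves}, J. Lond. Math. Soc. 99 (2019).

\bibitem[Gon26]{Go} T.~Gong, \textit{On potential density of rational points on hyperk\"ahler varieties}, arXiv:2611.00311.

\bibitem[Gro68]{Gr} A.~Grothendieck, \textit{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

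\bibitem[GT05]{GT} R.~Guralnick and P.~H.~Tiep, \textit{Decompositions of small tensor powers and Larsen's conjecture}, Represent. Theory 9 (2005).

\bibitem[HT08]{HT} B.~Hassett and Yu.~Tschinkel, \textit{Potential density of rational points for K3 surfaces over function fields}, Amer. J. Math. 130 (2008).

\bibitem[Kat05]{Ka} N.~Katz, \textit{Moments, monodromy, and perversity}, Ann. of Math. Studies 159, Princeton, 2005.

\bibitem[Kol90]{Ko} V.~Kolyvagin, \textit{Euler systems}, in The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[Lev68]{Le} M.~Levin, \textit{On the group of rational points on elliptic curves over function fields}, Amer. J. Math. 90 (1968).

\bibitem[LS22]{LS} D.~Loughran and C.~Salgado, \textit{Rank jumps on elliptic surfaces and the Hilbert property}, Ann. Inst. Fourier 72 (2022).

\bibitem[Man95]{Ma} E.~Manduchi, \textit{Root numbers of fibers of elliptic surfaces}, Compositio Math. 99 (1995).

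\bibitem[Qiu22]{Qi} C.~Qiu, \textit{The Gross--Zagier--Zhang formula over function fields}, Math. Ann. 384 (2022).

\bibitem[Sal12]{Sa} C.~Salgado, \textit{On the rank of the fibers of rational elliptic surfaces}, Algebra Number Theory 6 (2012).

\bibitem[Sch98]{Sc} C.~Schoen, \textit{An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields}, Math. Ann. 311 (1998).

\bibitem[SS10]{SS} M.~Sch\"utt and T.~Shioda, \textit{Elliptic surfaces}, Adv. Stud. Pure Math. 60 (2010).

\bibitem[Ulm05]{U1} D.~Ulmer, \textit{Geometric non-vanishing}, Invent. Math. 159 (2005).

\bibitem[Ulm17]{U2} D.~Ulmer, \textit{Rational curves on elliptic surfaces}, J. Algebraic Geom. 26 (2017).

\end{thebibliography}
\end{document}
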